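\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cA}{\mathbf{A}}
\newcommand{\cB}{\mathbf{B}}
\newcommand{\cD}{\mathbf{D}}
\newcommand{\cE}{\mathbf{E}}
\newcommand{\cI}{\mathbf{I}}
\newcommand{\cL}{\mathbf{L}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\Span}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}

\title[Normalizers in Complex Reflection Groups]{Normalizers in Complex Reflection Groups as Subdirect Products}
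\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douglass, Pfeiffer and R\"ohrle decompose the normalizer of a parabolic subgroup $P$ of an irreducible finite Coxeter group as
\[
(P\times Q)\rtimes((A\times B)\rtimes C),\qquad |C|\le 2 .
\]
We extend their theorem to all irreducible finite complex reflection groups. Let $\kappa$ be the number of roots of unity in the field of definition. We show that the quotient which plays the role of $C$ is always cyclic of order dividing $\kappa$, and that the decomposition exists whenever $\kappa$ is squarefree. Both statements are sharp, and both extend to normalizers of arbitrary reflection subgroups. For every parabolic subgroup we determine the order of the cyclic quotient and decide whether the decomposition exists.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite complex reflection group on a unitary space $V$ of dimension $n$. Let $P$ be a \emph{parabolic subgroup} of $W$, that is, the pointwise stabilizer of a subspace, and let $X$ be its fixed space. The pointwise stabilizer $Q=P^\dagger$ of $X^\perp$ is the \emph{orthogonal complement} of $P$. If $Y$ is the fixed space of $Q$, then $N=N_W(P)$ preserves each summand of
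\[
V=X^\perp\oplus(X\cap Y)\oplus Y^\perp .
\]
Write $\tA$ and $\tB$ for the kernels of the actions of $N$ on $Y^\perp$ and on $X\cap Y$. In the language of Goursat's Lemma, the group induced by $N$ on $X$ is a subdirect product of the groups induced on these two summands, glued along the \emph{Goursat quotient}
\[
\Gamma=N/\tA\tB .
\]

For an irreducible Coxeter group $W$, Douglass, Pfeiffer and R\"ohrle \cite[Theorems 1.2 and 1.3]{DPR} prove that $|\Gamma|\le2$ and that there are subgroups $A$, $B$, $C$ with
\begin{equation}\label{eq:dec}
N=(P\times Q)\rtimes((A\times B)\rtimes C),\qquad \tA=P\rtimes A,\qquad \tB=PQ\rtimes B .
\end{equation}
Necessarily $C\cong\Gamma$. We call the pair $(W,P)$ \emph{split} if such subgroups exist. Their construction rests on Howlett's complements \cite{Howlett}, which require a system of positive roots, and they leave the complex case as a problem for future work. Neither conclusion carries over unchanged.

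\begin{example}\label{ex:intro}
Let $W=G(m,m,5)$ with $m\ge2$, and let $P=\Sym_3$ permute the first three coordinates. Then $Q=G(m,m,2)$ acts on the last two coordinates, and $X\cap Y$ is spanned by $e_1+e_2+e_3$. For a primitive $m$th root of unity $\zeta$ we have
\[
N=(P\times Q)\rtimes\Span{t},\qquad t=\diag(\zeta,\zeta,\zeta,\zeta^{-3},1).
\]
Put $\gamma=m/\gcd(m,3)$. Then $\tA=P\Span{t^\gamma}$ and $\tB=PQ$, so $\Gamma$ is cyclic of order $\gamma$. The pair is split exactly when $\Span{t^\gamma}$ has a complement in $\Span t$, that is, when $9\nmid m$.
\end{example}

The example suggests that roots of unity govern the general case. The \emph{field of definition} of $W$ is generated by the traces of its elements. Let $\kappa$ be the number of roots of unity in this field.

\begin{theorem}\label{thm:main}
Let $W$ be an irreducible finite complex reflection group and let $P$ be a parabolic subgroup of $W$.
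\begin{enumerate}
\item[(i)] The group $\Gamma$ is cyclic, and its order divides $\kappa$.
\item[(ii)] If $\kappa$ is squarefree, then $N$ has a decomposition \eqref{eq:dec}.
\end{enumerate}
\end{theorem}

A Coxeter group has $\kappa=2$, which gives the bound and the decomposition of \cite{DPR}. Both parts are sharp for every value of $\kappa$ (Section~\ref{sec:sharp}). We obtain the theorem from a complete classification, which needs no hypothesis on $\kappa$.

\begin{theorem}\label{thm:class}
Let $W$ and $P$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] If $W$ is cyclic or symmetric, then $\Gamma=1$ and $(W,P)$ is split. If $W=G(m,p,n)$ with $m,n\ge2$, then $\Gamma$ is cyclic, and Theorem~\ref{thm:imp} gives its order together with necessary and sufficient arithmetic conditions for splitting.
\item[(ii)] If $W$ is one of the exceptional groups $G_4,\dots,G_{37}$, then $\Gamma\ne1$ for exactly eight classes of pairs. Its order is $3$ for $(G_{34},\cA_3\cA_1)$ and $(G_{34},\cA_4)$, and it is $2$ for
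\begin{gather*}
(G_{29},\cA_2),\quad (G_{33},\cA_2),\quad (G_{34},\cA_2\cA_1),\\
(\cE_7,\cA_2\cA_1),\quad (\cE_7,\cA_4),\quad (\cE_8,\cA_4\cA_1).
\end{gather*}
\item[(iii)] If $W$ is exceptional, then $(W,P)$ fails to be split exactly in the following cases:
\begin{itemize}
\item $W$ has rank $2$, $P$ has rank $1$ and even order, and $2|P|$ divides the order of the center of $W$;
\item $W=G_{29}$ and $P$ has type $\cA_1$, $\cA_1^2$, $\cA_2$ or $\cB_3$;
\item $W=G_{31}$ and $P$ has type $\cA_1$, $\cA_1^2$, $G(4,2,2)$ or $G(4,2,3)$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:class}]
We use the Shephard--Todd classification \cite{LT}. A cyclic group has only the parabolic subgroups $1$ and $W$, and the real groups are covered by Proposition~\ref{pro:real}. The rest of Theorem~\ref{thm:class} is Theorem~\ref{thm:imp} together with Propositions~\ref{pro:rank2}, \ref{pro:gamma} and~\ref{pro:split}.

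For the non-real groups $G(m,p,n)$, Theorem~\ref{thm:main} is contained in Proposition~\ref{pro:impsq}. For the exceptional groups it follows from Theorem~\ref{thm:class}. Indeed, $\kappa$ is always even and equals $6$ for $G_{34}$, and each group in (iii) contains the scalar $i$, so that $4\mid\kappa$.
\end{proof}

\subsection*{Reflection Subgroups.}
Let $R$ be any subgroup of $W$ generated by reflections. Its \emph{parabolic closure} $P$ is the pointwise stabilizer of its fixed space $X$. The group $N=N_W(R)$ again preserves the three summands of $V$, so $\tA$, $\tB$ and $\Gamma$ can be defined as before.

\begin{theorem}\label{thm:refl}
Let $R$ be a reflection subgroup of an irreducible finite complex reflection group $W$. Let $P$ be its parabolic closure, $N=N_W(R)$ and $K=N_P(R)$. Then $\Gamma$ is cyclic of order dividing $\kappa$. If $\kappa$ is squarefree, then there are subgroups $A$, $B$, $C$ with
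\begin{equation}\label{eq:decR}
N=(K\times Q)\rtimes((A\times B)\rtimes C),\qquad \tA=K\rtimes A,\qquad \tB=KQ\rtimes B .
\end{equation}
\end{theorem}

This goes beyond \cite{DPR} already for Coxeter groups. When $R\neq P$ and $\kappa$ is not squarefree, we do not classify the cases in which \eqref{eq:decR} holds.

\subsection*{Related Work.}
Muraleedaran and Taylor \cite{MT} prove that a parabolic subgroup of a complex reflection group has a complement in its normalizer. They also consider $Q$ and describe the reflections induced on $X$; for the latter see also \cite{ABDR}. Most of their complements in the exceptional groups are stabilizers of sets of roots, an idea that we borrow in Lemma~\ref{la:small} and Section~\ref{sec:refl}. They observe that $Q$ need not lie in a complement of $P$, and that the construction by roots fails for certain subgroups of rank one and in $G_{29}$ and $G_{31}$. The list in Theorem~\ref{thm:class}(iii) is closely related to these exceptions. R\"ohrle and Schmitt \cite{RS} decide when $P$ has a complement in the quaternionic case. For a Weyl subgroup $R$ of a Weyl group, Carter \cite[Proposition 28]{Carter} identifies $N/RQ$ with a group of diagram automorphisms.

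Our proofs use the theorem of \cite{MT}, the real parabolic case from \cite{DPR}, and Taylor's lists of conjugacy classes of reflection subgroups \cite{Taylor,TaylorTables}. They require no further machine computation.

\subsection*{Overview.}
Section~\ref{sec:compl} reduces the decomposition to three separate splitting conditions. Section~\ref{sec:imp} treats the groups $G(m,p,n)$ and Section~\ref{sec:exc} the exceptional groups. Theorem~\ref{thm:refl} is proved in Section~\ref{sec:refl}. Section~\ref{sec:obs} discusses sharpness and some questions raised in \cite{DPR}.

\section{Goursat Quotients and Complements}\label{sec:compl}

We first fix notation and state the two results on which we build. Then we give a criterion for splitting (Proposition~\ref{pro:crit}) and two tools for checking it.

\subsection{Notation.}\label{sec:not}
We write $Z_W(U)$ for the pointwise stabilizer of a subspace $U$, and $H|_U$ for the group induced on $U$ by a group $H$ that preserves it. The center of $W$ is $Z$, and $\mu_r$ is the group of $r$th roots of unity. A \emph{root} is a nonzero vector orthogonal to a reflecting hyperplane.

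The group $W$ can be realized over its field of definition \cite[Chapter 1]{LT}. Fixed spaces of subgroups and spans of roots are then defined over that field. Hence, if an element of $W$ acts as a scalar on a nonzero subspace of either kind, the scalar lies in $\mu_\kappa$.

Throughout, $R$ is a reflection subgroup of $W$, and
\begin{gather*}
X=\Fix(R),\quad P=Z_W(X),\quad Q=P^\dagger,\quad Y=\Fix(Q),\\
N=N_W(R),\quad K=N\cap P .
\end{gather*}
In the parabolic case $R=K=P$. We call $(W,R)$ \emph{split} if \eqref{eq:decR} holds for some $A$, $B$, $C$.

By Steinberg's theorem \cite{Steinberg}, parabolic subgroups are generated by reflections. So $Q$ is generated by the reflections whose roots lie in $X$, and these roots span $Y^\perp$. As in \cite[Section 3]{DPR}, the map $\dagger$ is a Galois connection. Thus $P^{\dagger\dagger}=Z_W(Y^\perp)$ contains $P$ and has orthogonal complement $Q$, whence
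\[
N\le N_W(P)\le N_W(Q)=N_W(P^{\dagger\dagger}).
\]
We call $P$ \emph{closed} if $P=P^{\dagger\dagger}$. The group $Q$ centralizes $P$ and is normal in $N$. We identify it with $Q|_{Y^\perp}$.

We have $\tA=N\cap P^{\dagger\dagger}$, $Q\le\tB$ and $\tA\cap\tB=K$. The Goursat isomorphism reads
\begin{equation}\label{eq:goursat}
N|_{X\cap Y}\big/\tA|_{X\cap Y}\;\cong\;\Gamma\;\cong\;N|_{Y^\perp}\big/\tB|_{Y^\perp}.
\end{equation}
In particular, $\Gamma=1$ if $Q=1$ or $X\cap Y=0$.

\begin{proposition}[\cite{MT}]\label{pro:MT}
Every parabolic subgroup of a finite complex reflection group has a complement in its normalizer.
\end{proposition}

\begin{proposition}[{\cite[Theorem 1.3, Proposition 7.5 and its proof]{DPR}}]\label{pro:real}
Let $W$ be an irreducible finite Coxeter group and let $R=P$. Then $(W,P)$ is split and $|\Gamma|\le2$. Outside type $\cD_n$, the pairs with $\Gamma\neq1$ are $(\cE_7,\cA_2\cA_1)$, $(\cE_7,\cA_4)$ and $(\cE_8,\cA_4\cA_1)$.
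\end{proposition}

\begin{proposition}\label{pro:crit}
The pair $(W,R)$ is split if and only if the following hold.
\begin{enumerate}
\item[(S0)] $K$ has a complement in $N$.
\item[(S1)] $Q$ has a complement in $N|_{Y^\perp}$.
\item[(S2)] The natural surjection $N/KQ\to\Gamma$ has a homomorphic section.
\end{enumerate}
Conditions \textup{(S0)} and \textup{(S1)} alone imply that $KQ$ has a complement in $N$.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:decR} holds and put $D=ABC$. Then $QD$ is a complement to $K$. The group $KD$ is a complement to $Q$ in $N$ that contains the kernel $\tA$ of the restriction to $Y^\perp$, so its restriction gives (S1). The subgroup $C$ gives (S2).

Conversely, let $H$ be a complement as in (S0), and let $E\le N$ be the preimage of a complement as in (S1). Then $N=Q\rtimes E$ and $K\le\tA\le E$. Put $D=E\cap H$. Dedekind's law gives $E=K\rtimes D$, and hence $N=(K\times Q)\rtimes D$.

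Now put $A=D\cap\tA$ and $B=D\cap\tB$. From $K\le\tA\le KD$ and $KQ\le\tB$ we get $\tA=K\rtimes A$ and $\tB=KQ\rtimes B$. Both $A$ and $B$ are normal in $D$, and $A\cap B=D\cap K=1$. The kernel of $D\cong N/KQ\to\Gamma$ is therefore $A\times B$, and (S2) provides a complement $C$ to it.
\end{proof}

For parabolic subgroups, (S0) always holds by Proposition~\ref{pro:MT}. Note that $\Gamma$, (S1) and (S2) depend only on $P$ and $N|_X$.

We say that a parabolic subgroup $U$ has the \emph{Howlett property} if it has a complement in $N_W(U)|_{\Fix(U)^\perp}$.

\begin{lemma}\label{la:transfer}
If $Q$ or $P^{\dagger\dagger}$ has the Howlett property, then \textup{(S1)} holds.
\end{lemma}

\begin{proof}
A complement to $Q$ in $N_W(Q)|_{Y^\perp}$ meets $N|_{Y^\perp}$ in a complement to $Q$. This proves the first case.

Suppose that $M=P^{\dagger\dagger}$ has the Howlett property. Since $M=Q^\dagger$ and $N_W(M)=N_W(Q)$, this is condition (S1) for the pair $(W,Q)$. Propositions~\ref{pro:MT} and~\ref{pro:crit} give $N_W(Q)=(Q\times M)\rtimes D$ for some $D$. As $M$ is the kernel of the restriction to $Y^\perp$, the group $D|_{Y^\perp}$ is a complement to $Q$, and we are in the first case.
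\end{proof}

Let $\cL_1$ denote the type of the rank one reflection group of order $3$.

\begin{lemma}\label{la:small}
A parabolic subgroup $U$ has the Howlett property in each of the following cases.
\begin{enumerate}
\item[(i)] $U$ has type $\cA_k$ with $2\le k\le4$. Here $N_W(U)|_{\Fix(U)^\perp}$ is the direct product of $U$ and a subgroup of $\mu_\kappa$.
\item[(ii)] $\kappa$ divides $6$, and $U$ has type $\cA_1^k$, $\cL_1^k$, $G_4$ or $G(3,3,3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $\Sym_{k+1}$ has trivial center and only inner automorphisms, and it acts irreducibly on $\Fix(U)^\perp$. The claim follows from Schur's Lemma.

(ii) If $N_W(U)|_{\Fix(U)^\perp}$ acts on a set on which $U$ is simply transitive, then a point stabilizer is a complement. We exhibit such a set in each case. The stabilizer of a root line acts on it through $\mu_6$. Hence there is a $W$-stable set $\Sigma$ of roots that meets every root line in one $\mu_6$-orbit.

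Let $U$ be a product of $k$ rank one groups of order $r\in\{2,3\}$. Choose one $\mu_{6/r}$-orbit in $\Sigma$ on each of the $k$ root lines of $U$. Then $U$ is simply transitive on the $r^k$ possible choices.

The groups $G_4$ and $G(3,3,3)$ have orders $24$ and $54$. They have $4$ and $9$ root lines, no two of which are orthogonal. By Steinberg's theorem they act freely on their $24$ and $54$ roots in $\Sigma$, and hence simply transitively.
\end{proof}

\section{The Imprimitive Groups}\label{sec:imp}

In this section $W=G(m,p,n)$ with $m,n\ge2$. We compute $N|_X$ for an arbitrary reflection subgroup and translate (S1) and (S2) into arithmetic.

\subsection{Labels.}
Fix a primitive $m$th root of unity $\zeta$. For a monomial matrix $g$ with nonzero entries in $\mu_m$, define $\delta(g)\in\Z/m\Z$ by letting $\zeta^{\delta(g)}$ be the product of these entries. Then $W$ is defined in $G(m,1,n)$ by $\delta(g)\equiv0\pmod p$.

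After conjugation in $G(m,1,n)$, which normalizes $W$, we have
\[
P=G(m,p,n_0)\times\prod_j\Sym_{\lambda_j}
\]
for a partition $\lambda$ of $n-n_0$, the factors acting on disjoint blocks of coordinates \cite[Section 3]{MT}. If $p=m$ we require $n_0\ne1$; a trivial factor $G(m,m,1)$ is counted as a part $1$ of $\lambda$. Let $a_k$ be the number of parts equal to $k$. The sums of the standard basis vectors over the blocks of $\lambda$ form a basis of $X$. Thus $X=\bigoplus_kX_k$, where $X_k$ is spanned by the $a_k$ sums over blocks of size $k$.

A symmetric group has no proper reflection subgroup of full rank. Hence $R=R_0\times\prod_j\Sym_{\lambda_j}$ with $R_0\le G(m,p,n_0)$. Let $L$ be the normalizer of $R_0$ in $G(m,1,n_0)$. Define the divisor $q$ of $p$ by letting $q\Z/p\Z$ be the image of $\delta(L)$ in $\Z/p\Z$. In the parabolic case,
\[
q=p\quad\text{if } n_0=0,\qquad q=1\quad\text{if } n_0>0 .
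\]
For that case the next lemma is implicit in \cite[Theorem 3.12]{MT}.

\begin{lemma}\label{la:NX}
We have
\[
N|_X=\Bigl\{(g_k)\in\prod_kG(m,1,a_k)\Bigm|\sum_kk\,\delta(g_k)\equiv0\pmod q\Bigr\}.
\]
The group $Q$ acts on $X$ as the product of $G(m,p,a_1)$ on $X_1$ and, if $m$ is even, the group of all sign changes on $X_2$.
\end{lemma}

\begin{proof}
The blocks of $\lambda$ are the minimal supports of nonzero vectors of $X$. So an element of $G(m,1,n)$ that stabilizes $X$ permutes these blocks, and its nonzero entries are constant on each of them. It has a component $g_0\in G(m,1,n_0)$, and it induces some $g_k\in G(m,1,a_k)$ on each $X_k$. All such tuples occur. The element lies in $N$ if and only if $g_0\in L$ and
\[
\delta(g_0)+\sum_{k\ge1}k\,\delta(g_k)\equiv0\pmod p .
\]
This gives the first claim.

A root has at most two nonzero coordinates. If it lies in $X$, then either it is supported on blocks of size $1$, or it is a multiple of the sum over a block of size $2$. Such a sum is a root exactly when $m$ is even. This gives the second claim.
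\end{proof}

\begin{notation}
By Lemma~\ref{la:NX}, $Y^\perp=\bigoplus_{k\in J}X_k$, where $J\subseteq\{1,2\}$ is given by
\begin{align*}
1\in J&\iff a_1\ge2,\ \text{or}\ a_1=1\text{ and }p<m,\\
2\in J&\iff a_2\ge1\text{ and $m$ is even}.
\end{align*}
Let $d$ be the greatest common divisor of the parts of $\lambda$ that are not in $J$, and let $e$ be that of the elements of $J$. The greatest common divisor of the empty set is $0$, and $\lcm(d,e)=0$ if $de=0$. Put
\[
f=\gcd(q,d),\qquad \gamma=\frac{q}{\gcd(q,\lcm(d,e))}.
\]
\end{notation}

\begin{theorem}\label{thm:imp}
The group $\Gamma$ is cyclic of order $\gamma$. Consider the conditions
\begin{enumerate}
\item[(a)] $\gcd(\gamma,\,dm/q)=1$;
\item[(b)] if $1\in J$, then $\gcd(p/f,\,m/p)=1$;
\item[(c)] if $2\in J$ and $4\mid m$, then $J=\{2\}$, $a_2=1$ and $m/f$ is odd.
\end{enumerate}
Then \textup{(S2)} is equivalent to \textup{(a)}, and \textup{(S1)} is equivalent to \textup{(b)} and \textup{(c)} together. In particular, for $R=P$ the pair $(W,P)$ is split if and only if \textup{(a)}, \textup{(b)} and \textup{(c)} hold.
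\end{theorem}

\begin{proof}
Write $t(u)=\diag(\zeta^u,1,\dots,1)$, for matrices of any size.

\emph{The quotient.} Define
\[
\chi\colon N|_X\to\Z/q\Z,\qquad \chi(g)=\sum_{k\notin J}k\,\delta(g_k)=-\sum_{k\in J}k\,\delta(g_k).
\]
By Lemma~\ref{la:NX}, $\chi(g)=0$ if and only if the components of $g$ on $X\cap Y$ and on $Y^\perp$ separately belong to $N|_X$. So the kernel of $\chi$ is $(\tA\tB)|_X$. Its image is the intersection of the subgroups generated by $d$ and by $e$, which is cyclic of order $\gamma$.

\emph{Condition \textup{(S2)}.} We may assume that $\gamma>1$, so that $d,e\neq0$. Then (S2) asks for $g\in N|_X$ such that $\chi(g)$ has order $\gamma$ and $g^\gamma\in Q$. Note that $dm/\gamma=(dm/q)(q/\gamma)$ has order $\gamma/\gcd(\gamma,dm/q)$ modulo $q$.

If such a $g$ exists, then $\gamma\,\delta(g_k)=0$ for $k\notin J$. Hence $\chi(g)$ is a multiple of $dm/\gamma$, and (a) follows.

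Conversely, assume (a). Write $d=\sum ku_k$, where $k$ runs over the distinct parts not in $J$. If $e=2$, then $m$ is even and $\gamma$ divides $q/\gcd(q,2)$, which divides $m/2$. So $m/(e\gamma)$ is always an integer. Define $g$ by
\[
g_k=t(u_km/\gamma)\quad(k\notin J),\qquad g_e=t\bigl(-dm/(e\gamma)\bigr),
\]
and by $g_2=1$ if $J=\{1,2\}$. Then $g\in N|_X$, and $\chi(g)=dm/\gamma$ has order $\gamma$. The element $g^\gamma$ is trivial if $e=1$, and is at most a sign change on $X_2$ if $e=2$. Thus $g^\gamma\in Q$.

\emph{Necessity of \textup{(b)} and \textup{(c)}.} Put $H=N|_{Y^\perp}$ and $\psi(g)=\sum_{k\in J}k\,\delta(g_k)\in\Z/m\Z$. By Lemma~\ref{la:NX},
\[
H=\{(g_k)_{k\in J}\mid\psi(g)\in f\Z/m\Z\}.
\]
Suppose that $Q$ has a complement in $H$. Then, whenever $g\in H$ and $g^r\in Q$, the coset $gQ$ contains an element $h$ with $h^r=1$.

If $1\in J$, apply this with $r=p/f$ to the element whose only nontrivial component is $g_1=t(f)$. We have $\delta(h_1)=f+pu$ for some $u$, and $(p/f)(f+pu)\equiv0\pmod m$. Hence $1+up/f\equiv0\pmod{m/p}$, which gives (b).

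Let $2\in J$ and $4\mid m$, and suppose that (c) fails. Choose $g\in H$ by one of the following rules, any remaining component being trivial:
\begin{itemize}
\item if $a_2\ge2$, take $g_2=\diag(i,-i,1,\dots,1)$;
\item if $1\in J$, take $g_1=t(m/2)$ and $g_2=t(m/4)$;
\item if $m/f$ is even, take $g_2=t(m/4)$.
\end{itemize}
In each case $g^2\in Q$, but every element of $gQ$ has an eigenvalue $\pm i$ on $X_2$. This is a contradiction.

\emph{Sufficiency of \textup{(b)} and \textup{(c)}.} If $2\in J$ and $4\mid m$, then (c) shows that $f$ is even and that $H$ is cyclic of order $2m/f$. This is twice an odd number, so $Q=\{\pm1\}$ has a complement.

Otherwise $m/2$ is odd whenever $2\in J$. If $1\in J$, then by (b) we may write $f\Z/m\Z=(p\Z/m\Z)\oplus F$. Let $E$ be the subgroup of those $g\in H$ for which
\begin{itemize}
\item $g_2\in G(m/2,1,a_2)$, if $2\in J$;
\item $g_1\in\Span{t(1)}$ and $\psi(g)\in F$, if $1\in J$.
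\end{itemize}
An element of $E\cap Q$ is trivial on $X_2$. If $1\in J$, it acts on $X_1$ as $t(u)$ with $u\in(p\Z/m\Z)\cap F=0$. So $E\cap Q=1$.

Now let $g\in H$. If $2\in J$, multiply $g$ by a sign change on $X_2$ to meet the first condition. If $1\in J$, multiply it by an element of $G(m,p,a_1)$ to move $\psi(g)$ into $F$, and then by an element of $G(m,m,a_1)$ to move $g_1$ into $\Span{t(1)}$. The result lies in $E$. Hence $H=Q\rtimes E$.
\end{proof}

\begin{proposition}\label{pro:impsq}
Theorem~\ref{thm:refl}, and hence Theorem~\ref{thm:main}, holds for the non-real groups $G(m,p,n)$.
\end{proposition}

\begin{proof}
The field of definition is $\mathbb Q(\zeta)$, so $m\mid\kappa$. As $\gamma\mid m$, the assertion about $\Gamma$ follows from Theorem~\ref{thm:imp}. Let $\kappa$, and hence $m$, be squarefree. Then (b) and (c) are clear. Also $\gamma$ divides $q/\gcd(q,d)$, which is prime to both $d$ and $m/q$, so (a) holds. It remains to prove (S0).

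After conjugation in $G(m,1,n_0)$, the group $R_0$ is a product of groups $G(m_j,p_j,k_j)$ on disjoint sets of coordinates \cite[Section 3]{Taylor}. An element of $L$ permutes these sets and can only interchange sets that carry the same group. Hence its underlying permutation matrix lies in $L$. So the group of diagonal matrices in $L$ already maps onto $q\Z/p\Z$ under $\delta$. This abelian group has squarefree exponent, and the surjection therefore has a homomorphic section $\sigma$.

For $g\in N|_X$, replace each entry $\xi$ of each $g_k$ by the block $\xi I_k$. This gives a monomial matrix $\hat g$ on the last $n-n_0$ coordinates with $\delta(\hat g)=\sum_kk\,\delta(g_k)$. The map $g\mapsto(\sigma(-\delta(\hat g)),\hat g)$ is a homomorphic section of $N\to N|_X=N/K$.
\end{proof}

\section{The Exceptional Groups}\label{sec:exc}

Here $W$ is a non-real exceptional group and $R=P$. We take standard data on these groups from \cite[Chapters 6--8 and Appendix D]{LT}.

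\begin{proposition}\label{pro:rank2}
Let $W$ have rank $2$. Then $\Gamma=1$. The pair $(W,P)$ fails to be split if and only if $P$ has rank $1$ and even order and $2|P|$ divides $|Z|$.
\end{proposition}

\begin{proof}
We may assume that $P$ has rank $1$. Then $Q=1$ or $Y^\perp=X$. So $\Gamma=1$, and only (S1) is in question.

The group $W/Z$ acts on the sphere of lines in $V$ as the tetrahedral, octahedral or icosahedral rotation group, and orthogonal lines are antipodal. The order of $Z$ divides $24$ or $60$. The point stabilizer $N/Z$ is cyclic of order $\nu\le5$, and both $P$ and $Q$ embed in it. With $r=|P|$, the group $N|_X\cong N/P$ is cyclic of order $\nu|Z|/r$.

If $r$ is odd, then $r=\nu$ is prime, $|Q|\in\{1,r\}$ and $r^2\nmid|Z|$. So (S1) holds.

Let $r$ be even. In each of the three rotation groups, an axis of even order is reversed by some rotation. Hence $Q$ is conjugate to $P$, and (S1) holds if and only if the index $\nu|Z|/r^2$ is odd. For $\nu=r$ this is the claim. Otherwise $r=2$ and $\nu=4$. Then reflections of order $2$ on the three fourfold axes anticommute in pairs, and their product is a scalar $\pm i$. So $4$ divides $|Z|$ and (S1) fails, again as claimed.
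\end{proof}

\subsection{Higher Rank.}\label{sec:data}
Nine groups remain, with the following invariants.
\[
\begin{array}{c|ccccccccc}
W&G_{24}&G_{25}&G_{26}&G_{27}&G_{29}&G_{31}&G_{32}&G_{33}&G_{34}\\\hline
\kappa&2&6&6&6&4&4&6&6&6\\
|Z|&2&3&6&6&4&4&6&2&6
\end{array}
\]
All statements below about conjugacy classes of reflection subgroups are read from the tables in \cite{TaylorTables}. Call $P$ \emph{deficient} if $Q\neq1$ and $X\cap Y\neq0$. Only deficient subgroups can have $\Gamma\ne1$, and their rank lies between $1$ and $n-2$. We now list them; compare the tables of \cite{MT}.

Each of $G_{24}$, $G_{25}$ and $G_{27}$ has one class of reflection subgroups of rank $1$, and contains a subgroup $\cA_1^3$ or $\cL_1^3$. The group $G_{26}$ has two such classes, $\cA_1$ and $\cL_1$, and contains $\cA_1\times G_4$ and $\cL_1^3$. The group $G_{32}$ has three classes of rank $1$ or $2$, namely $\cL_1$, $\cL_1^2$ and $G_4$, and contains $\cL_1^4$ and $G_4\times G_4$. Hence none of these five groups has a deficient subgroup.

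\subsection{The Groups $G_{29}$ and $G_{31}$.}\label{sec:gauss}
The root lines of $G_{29}$ are those of $G(4,4,4)$ together with the lines through $(1,i^a,i^b,i^c)$ with $4\mid a+b+c$. The root lines of $G_{31}$ are those of $G(4,2,4)$ together with the lines through $(1,i^a,i^b,i^c)$ with $2\mid a+b+c$. All reflections have order $2$.

Each group has four classes of parabolic subgroups of rank $1$ or $2$. Listing the roots orthogonal to a representative gives Table~\ref{tab:gauss}. The only deficient class is $\cA_2$ in $G_{29}$. If $P$ has rank $3$ and $Q\ne1$, then $Q$ has type $\cA_1$ and $P=Q^\dagger$. These $P$ form the unique parabolic class of type $\cB_3$ in $G_{29}$ and of type $G(4,2,3)$ in $G_{31}$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l|c}\hline
$W$&$P$&representative&$Q$\\\hline
$G_{29}$&$\cA_1$&root $(1,1,1,1)$&$\cB_3$\\
&$\cA_1^2$&roots $e_1-e_2$, $e_3-ie_4$&$\cA_1^2$\\
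&$\cA_2$&$\Sym_3$&$\cA_1$\\
&$G(4,4,2)$&on coordinates $1,2$&$G(4,4,2)$\\\hline
$G_{31}$&$\cA_1$&root $e_1$&$G(4,2,3)$\\
&$\cA_1^2$&roots $e_1-e_2$, $e_3-ie_4$&$\cA_1^2$\\
&$\cA_2$&$\Sym_3$&$\cA_2$\\
&$G(4,2,2)$&on coordinates $1,2$&$G(4,2,2)$\\\hline
\end{tabular}
\caption{Orthogonal complements in $G_{29}$ and $G_{31}$.}\label{tab:gauss}
\end{table}

\subsection{The Groups $G_{33}$ and $G_{34}$.}\label{sec:eis}
Let $\omega$ be a primitive cube root of unity. The root lines of $G_{34}$ are those of $G(3,3,6)$ together with the lines through $(\omega^{c_1},\dots,\omega^{c_6})$ with $3\mid\sum c_j$. There is one class of reflections, and the stabilizer of a root is $G_{33}$.

Thus a nontrivial parabolic subgroup of $G_{34}$ with $Q\ne1$ is conjugate to a parabolic subgroup of $G_{33}$. There are twelve such types, and each forms a single class in $G_{34}$. They are the nine types $P$ in Table~\ref{tab:eis}, together with $G_{33}$, $\cD_4$ and $G(3,3,4)$, for which the first three rows are read backwards.

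In the table, $T_{jk}$ is the group $G(3,3,2)$ on the coordinates $j,k$, which has type $\cA_2$. The last column is found by listing the roots orthogonal to the representative; the twelve types are distinguished by rank and number of reflections. The last three rows are the deficient classes, and each has $\dim(X\cap Y)=1$.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|c}\hline
$P$&representative&$Q$\\\hline
$\cA_1$&$\Span{(12)}$&$G_{33}$\\
$\cA_1^2$&$\Span{(12),(34)}$&$\cD_4$\\
$\cA_2$&$T_{56}$&$G(3,3,4)$\\
$\cA_1^3$&$\Span{(12),(34),(56)}$&$\cA_1^3$\\
$\cA_3$&$\Sym_4$&$\cA_3$\\
$G(3,3,3)$&on coordinates $1,2,3$&$G(3,3,3)$\\\hline
$\cA_2\cA_1$&$T_{56}\times\Span{(12)}$&$\cA_2$\\
$\cA_3\cA_1$&$\Sym_4\times\Span{(56)}$&$\cA_1$\\
$\cA_4$&$\Sym_5$&$\cA_1$\\\hline
\end{tabular}
\caption{Orthogonal complements in $G_{34}$.}\label{tab:eis}
\end{table}

Now regard $G_{33}$ as the stabilizer in $G_{34}$ of a root $\alpha$, acting on $\alpha^\perp$. Let $P$ be parabolic in $G_{33}$, and let $Q'$ be its orthogonal complement in $G_{34}$. Then $\alpha$ is a root of $Q'$, and $Q$ is the stabilizer of $\alpha$ in $Q'$. So Table~\ref{tab:eis} shows that the pairs $(P,Q)$ in $G_{33}$ with both members nontrivial are
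\[
(\cA_1,\cD_4),\ (\cD_4,\cA_1),\ (\cA_1^2,\cA_1^3),\ (\cA_1^3,\cA_1^2),\ (\cA_2,\cA_2),\ (\cA_3,\cA_1).
\]
The last two are the deficient ones, again with $\dim(X\cap Y)=1$.

Finally, $G_{34}$ contains the scalars $\mu_6=\mu_\kappa$. Lemma~\ref{la:small}(i) therefore gives
\begin{equation}\label{eq:34}
N_{G_{34}}(U)=U\,U^\dagger\mu_6\qquad\text{for parabolic $U$ of type $\cA_2$, $\cA_3$ or $\cA_4$},
\end{equation}
where $U^\dagger$ is formed in $G_{34}$.

\begin{proposition}\label{pro:gamma}
Let $W$ have rank at least $3$. For each of the six deficient classes, the center $Z$ maps onto $\Gamma$, and the order of $\Gamma$ is as follows.
\[
\begin{array}{c|c|cc|ccc}
W&G_{29}&G_{33}&G_{33}&G_{34}&G_{34}&G_{34}\\
P&\cA_2&\cA_2&\cA_3&\cA_2\cA_1&\cA_3\cA_1&\cA_4\\\hline
|\Gamma|&2&2&1&2&3&3
\end{array}
\]
\end{proposition}

\begin{proof}
In each case $X\cap Y$ is a line. We show that $N|_{X\cap Y}=Z|_{X\cap Y}$ and then apply \eqref{eq:goursat}. For $G_{29}$ and $G_{34}$ the equality is immediate from $|Z|=\kappa$.

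Let $W=G_{29}$ and $P=\Sym_3$. Then $Q$ has root $(1,1,1,1)$, and $X\cap Y$ is spanned by $(1,1,1,-3)$. The group $P^{\dagger\dagger}$ has type $\cB_3$ and consists of real matrices. Its central involution normalizes $P$. So $\tA|_{X\cap Y}=\mu_2$ and $\Gamma\cong\mu_4/\mu_2$.

Let $W=G_{34}$ and $P=T_{56}\times\Span{(12)}$. Then $Q=T_{34}$ and $X\cap Y=\C(e_1+e_2)$, and $P^{\dagger\dagger}$ is $G(3,3,4)$ on the coordinates $1,2,5,6$. The group $\tA$ consists of monomial matrices over $\mu_3$ and contains $\diag(\omega,\omega,1,1,\omega,1)$. Hence $\Gamma\cong\mu_6/\mu_3$.

Let $W=G_{34}$ and let $P$ have type $\cA_4$ or $\cA_3\cA_1$. We claim that $N=PQZ$. For $\cA_4$ this is \eqref{eq:34}. If $P=U\times\Span s$ with $U$ of type $\cA_3$, then $N$ is the centralizer of $s$ in $UU^\dagger Z$, and the centralizer of $s$ in $U^\dagger\cong\Sym_4$ is $\Span s\times Q$. This proves the claim. It follows that $\tB=PQ$ and $\Gamma\cong N|_{Y^\perp}/Q=\mu_6/\mu_2$.

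Let $W=G_{33}$ and let $P$ have type $\cA_2$. After conjugation in $G_{34}$ we have $P=T_{56}$ and $\alpha=e_1-e_2$. Then $Q=T_{34}$ and $X\cap Y=\C(e_1+e_2)$. By \eqref{eq:34}, every element of $N$ is monomial. As it fixes $e_1-e_2$, it acts on $e_1+e_2$ by a sign. So $N|_{X\cap Y}=\mu_2=Z|_{X\cap Y}$. Since $P$ is closed, $\tA=P$ and $|\Gamma|=2$.

Let $W=G_{33}$ and let $P$ have type $\cA_3$. By \eqref{eq:34}, an element of $N$ has the form $uw\xi$ with $u\in P$, $w\in Q'\cong\Sym_4$ and $\xi\in\mu_6$. It fixes $\alpha$, so $w\in\Span{s_\alpha}\times Q$, where $s_\alpha$ is the reflection in $\alpha$, and $\xi=\pm1$. Again $N|_{X\cap Y}=\mu_2$. Now $P^{\dagger\dagger}$ has type $\cD_4$. Its central involution lies in $\tA$ and acts as $-1$ on $X\cap Y$. Thus $\Gamma=1$.
\end{proof}

\begin{proposition}\label{pro:split}
Let $W$ have rank at least $3$. The pairs $(W,P)$ that are not split are those listed for $G_{29}$ and $G_{31}$ in Theorem~\ref{thm:class}\textup{(iii)}.
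\end{proposition}

\begin{proof}
Suppose first that $W\neq G_{29},G_{31}$, so that $\kappa\mid6$. The cyclic group $Z$ has squarefree order and maps onto $\Gamma$. A subgroup of $Z$ therefore maps isomorphically onto $\Gamma$, which gives (S2).

One of the closed subgroups $Q$ and $P^{\dagger\dagger}$ has rank at most $n/2$. By Sections~\ref{sec:data} and~\ref{sec:eis}, it is trivial or has type $\cA_1^k$, $\cL_1^k$, $\cA_2$, $\cA_3$, $G_4$ or $G(3,3,3)$. Here we use that $\cA_2\cA_1$ is not closed in $G_{34}$. Lemmas~\ref{la:transfer} and~\ref{la:small} give (S1).

Now let $W$ be $G_{29}$ or $G_{31}$. We may assume that $P\neq1$ and $Q\ne1$, and we go through the possibilities for $Q$ in Section~\ref{sec:gauss}.

Let $Q$ have type $\cA_1$, $\cA_1^2$, $\cB_3$ or $G(4,2,3)$, and let $g\in N|_{Y^\perp}$ be the scalar $i$. Then $g^2\in Q$. There is a $Q$-stable subspace of $Y^\perp$ of odd dimension, and on it every element of $gQ$ has determinant $\pm i$. So $gQ$ contains no element with square $1$, and (S1) fails.

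For $Q=G(4,2,2)$, let $g$ be the restriction of $\diag(i,1,i,1)\in N$. Then $g^2\in Q$, and every element of $gQ$ has determinant $\pm i$ on $Y^\perp$. Again (S1) fails. This accounts for all the listed pairs.

Two cases remain, and both have $\Gamma=1$. If $Q$ has type $\cA_2$ in $G_{31}$, then (S1) follows from Lemmas~\ref{la:transfer} and~\ref{la:small}(i). If $Q=G(4,4,2)$ in $G_{29}$, then $N$ contains $\diag(-i,1,i,1)$. So $N|_{Y^\perp}$ contains the group $Q\rtimes\Span{\diag(i,1)}$ of order $32$. By Schur's Lemma its order is at most $\kappa\,|\mathrm{Aut}(Q)|=32$. Hence equality holds, and (S1) follows.
\end{proof}

\section{Reflection Subgroups}\label{sec:refl}

We complete the proof of Theorem~\ref{thm:refl}. If $P=W$, then $N=K$ and there is nothing to prove. If $R=P$, the statement is Theorem~\ref{thm:main}. So we assume that $R\ne P\ne W$. In view of Proposition~\ref{pro:impsq}, the next two propositions cover all remaining cases.

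\begin{proposition}\label{pro:realR}
Let $W$ be an irreducible finite Coxeter group. Then $R$ is normalized by a complement of $P$ in $N_W(P)$. Consequently $(W,R)$ is split, and $R$ and $P$ have isomorphic Goursat quotients.
\end{proposition}

\begin{proof}
The group $P$ has at most one irreducible factor $P_0$ that is not of type $\cA$. As $R\neq P$, this factor exists, and $R$ arises from $P$ by replacing it with a proper reflection subgroup $R_0$ of the same rank.

The stabilizer $H$ of a simple system of $P$ is a complement to $P$ in $N_W(P)$ \cite[Corollary 3]{Howlett}. It acts on $P_0$ by graph automorphisms. We show that the simple system can be chosen so that these preserve $R_0$.

The possible types of $P_0$ with a nontrivial graph automorphism are $\cB_2$, $\cI_2(5)$, $\cD_k$ and $\cE_6$. On $\cB_2$ the group $H$ acts trivially, since the two simple reflections are not conjugate in $W$. The group $\cI_2(5)$ has no proper reflection subgroup of rank $2$.

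In $\cD_k$, the group $R_0$ is a product of groups $G(2,2,k_j)$ on disjoint sets of coordinates. It is normalized by all sign changes, which settles the case $k\ge5$. For $k=4$ it has type $\cA_1^4$. For a suitable simple system it is generated by the reflections in the three end nodes and in the highest root, and so it is stable under all graph automorphisms.

In $\cE_6$ there are two classes of subgroups $R_0$, of types $\cA_5\cA_1$ and $\cA_2^3$. They are obtained from the extended diagram by deleting the neighbor of the affine node or the branch node. Both nodes are fixed by the graph automorphism.

Thus $N=K\rtimes H$ and $N|_X=N_W(P)|_X$. The remaining claims follow from Propositions~\ref{pro:real} and~\ref{pro:crit}.
\end{proof}

\begin{proposition}\label{pro:excR}
Let $W$ be a non-real exceptional group and let $R\neq P\neq W$. Then $\Gamma=1$. If $\kappa$ is squarefree, then $(W,R)$ is split.
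\end{proposition}

\begin{proof}
Every deficient parabolic subgroup is a product of groups of type $\cA$, and so has no proper reflection subgroup of full rank. Hence $P$ is not deficient. This gives $\Gamma=1$ and (S2).

Let $\kappa$ be squarefree. By Theorem~\ref{thm:main} and Proposition~\ref{pro:crit}, $Q$ has a complement in $N_W(P)|_{Y^\perp}$. Intersecting it with $N|_{Y^\perp}$ gives (S1). It remains to prove (S0).

If $W$ had rank $2$, then $|P|\le5$ would divide $\kappa$ and thus be prime, contrary to $R\ne P$. So $W$ has rank at least $3$, and the tables in \cite{TaylorTables} leave three possibilities.

(1) \emph{$W$ is $G_{24}$, $G_{26}$, $G_{27}$, $G_{32}$ or $G_{34}$, and $X$ is a line.} Here $|Z|=\kappa$, so $N=K\times Z$.

(2) \emph{$W$ is $G_{33}$ or $G_{34}$, $P=G(3,3,4)$ and $R$ has type $\cA_2^2$.} By \eqref{eq:34}, the normalizer of $P$ in $G_{34}$ is $P\times T_{56}\times\mu_6$. So $T_{56}\times\mu_6$ is a complement to $K$ if $W=G_{34}$. If $W=G_{33}$, we may take $\alpha=e_5-e_6$. The elements of $N$ are monomial and fix $\alpha$, so they act on $X=\C(e_5+e_6)$ by signs. Hence $N=K\times Z$.

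(3) \emph{$W$ is $G_{33}$ or $G_{34}$, $P$ has type $\cD_4$ and $R$ has type $\cA_1^4$.} The $P$-orbit $\Phi$ of a root of $P$ is a real root system of type $\cD_4$. Since $P$ is transitive on its root lines, every element of $N_W(P)$ maps $\Phi$ to $\xi\Phi$ for some $\xi\in\mu_6$, and we may take $\xi\in\mu_3$. So $N_W(P)$ permutes the sets $\mu_3\Delta$, where $\Delta$ runs over the simple systems of $\Phi$. The group $P$ is simply transitive on these sets. The stabilizer of one of them is therefore a complement to $P$ that acts on $P$ by graph automorphisms. For a suitable $\Delta$ it normalizes $R$, as in the proof of Proposition~\ref{pro:realR}, and it is then a complement to $K$ in $N$.
\end{proof}

\section{Observations}\label{sec:obs}

In this last section $R=P$.

\subsection{Sharpness.}\label{sec:sharp}
The number $\kappa$ is always even. For even $m$, the group $G(m,m,9)$ has $\kappa=m$, and the label $n_0=0$, $\lambda=(4,3,1,1)$ gives $|\Gamma|=m$. So the bound in Theorem~\ref{thm:main}(i) is attained for every $\kappa$.

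If moreover $r^2\mid m$ for a prime $r$, then $G(m,r,2)$ has $\kappa=m$, and the label $n_0=1$, $\lambda=(1)$ violates condition (b) of Theorem~\ref{thm:imp}. So the conclusion of Theorem~\ref{thm:main}(ii) can fail for every $\kappa$ that is not squarefree.

\subsection{The Closure of $PQ$.}
Let $\overline{PQ}=Z_W(X\cap Y)$ be the parabolic closure of $PQ$. In \cite[Section 9.1]{DPR} it is checked case by case that $\overline{PQ}^{\,\dagger\dagger}=W$ for Coxeter groups, and a general proof is requested. The following argument works for all complex reflection groups. A root in $X\cap Y$ lies in $X$, so it is a root of $Q$ and lies in $Y^\perp$. Since $Y\cap Y^\perp=0$, there is no such root. Thus $\overline{PQ}^{\,\dagger}=1$, as required.

\subsection{Closed Subgroups.}
For a closed parabolic subgroup of a Coxeter group, it is observed in \cite[Sections 9.2 and 9.3]{DPR} that $\Gamma=1$, and that $X\cap Y=0$ if $-1\in W$. Both statements fail for $(G_{33},\cA_2)$, by Proposition~\ref{pro:gamma}. A uniform proof of either must therefore use more than the properties common to all complex reflection groups.

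\subsection{Quaternionic Groups.}
Theorem~\ref{thm:main}(i) does not extend to quaternionic reflection groups. Let $W$ consist of the monomial $4\times4$ matrices over the quaternion group $Q_8$ whose nonzero entries have product $\pm1$, and let $P=\Sym_3$. Then $Q=\Span{\diag(1,1,1,-1)}$. The group $N$ acts on the lines through $e_1+e_2+e_3$ and $e_4$ as
\[
\{(x,y)\in Q_8\times Q_8\mid x^3y=\pm1\}.
\]
Hence $\Gamma\cong Q_8/\{\pm1\}$, which is not cyclic.

\end{document}
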